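# A coherent-state proof of Korff's quantum Bäcklund relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korff proved that conjugation by the Baxter operator $Q^+$ of the $q$-boson chain satisfies the equations of Suris's classical Bäcklund transformation exactly, with no quantum corrections. We give a short proof that computes no commutators. The operator $Q^+$ sends a coherent state to a product of $q$-exponentials in which each variable occurs in exactly two factors. Both Bäcklund relations then reduce to the identity $1-(1-ax)(1-bx)=x(a+b-abx)$. A symmetry gives the relations for the second operator $Q^-$, which Korff obtained conditionally.

## 1. Known results and what is new

Suris [S] found local Bäcklund transformations that discretise the flows of the Ablowitz–Ladik chain. For the quantised chain, the $q$-boson model, Korff constructed a Baxter operator $Q^+(v)$ in [K1]. The main theorem of [K2], Theorem 5.2 there, states that conjugation by $Q^+(v)$ satisfies Suris's equations exactly.

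The only proof I know is the original one. It has four steps:

1. Compute by induction the commutators of the powers $(\beta_j\beta_{j+1}^*)^m$ with the generators.
2. Insert these into the multiple sum for the coefficient $Q_r^+$, and derive recurrences in $r$ for $[Q_r^+,\beta_j]$ and $[Q_r^+,\beta_j^*]$.
3. Sum the recurrences over $r$.
4. Multiply by $Q^+(v)^{-1}$, eliminate the operators $q^{2N_j}$, and cancel terms.

Korff calls this computation "somewhat lengthy but straightforward" and leaves some details to the reader. He obtains the inverse in step 4 from the completeness of the Bethe ansatz. Doikou and Findlay [DF] later derived similar relations for a variant of the model. They start from an ansatz for a Darboux matrix rather than from conjugation by $Q^+$.

**What is new.** Section 3 replaces steps 1–4 by one identity between commuting variables, equation (5), which gives both relations. The proof starts from the definition of $Q^+$ and uses no outside result. It treats all sites, all twists and all lengths $n\ge1$ at once. It also shows why there are no quantum corrections: the multiplier in (5) does not contain $q$.

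Section 4 deduces the relations for $Q^-$ without a second computation. In [K2, §§5.1, 7.1] these are stated under the assumption that $Q^-(v)$ is invertible, which is left open there.

**Credit for the ingredients.** The $q$-coherent states are those of Arik and Coon [AC]. Studying a $Q$-operator through a factorised kernel goes back to Baxter and to Pasquier and Gaudin [PG]. Holomorphic kernels and Wick symbols have been used for the $Q$-operators of other models [KP, BD].

The closest precedent is Zullo [Z]. Up to a change of variables, he found the product (6) below by solving the difference equation (7), which arose as a triangularity condition for the Lax matrix. He proposed the product as the kernel of a Jackson integral operator. Korff remarked that he could not verify whether this operator is either of his [K2, §4.2]. Our observation is that the product is the image of a coherent state under $Q^+$, so that its two difference equations are exactly Korff's theorem.

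## 2. The theorem

Let $\Bbbk$ be a field and let $t,z\in\Bbbk$, with $t$ nonzero and not a root of unity. Korff's setting is $t=q^2$, with $q$ an indeterminate and $z$ the quasi-periodicity parameter. Put

$$
(t)_m=\prod_{i=1}^m(1-t^i),\qquad D_xf(x)=\frac{f(x)-f(tx)}{x}.
$$

Fix $n\ge1$ and read site indices modulo $n$. The $q$-bosons act on the Fock space $V=\Bbbk[x_1,\dots,x_n]$ by

$$
\beta_j^*=\text{multiplication by }x_j,\qquad \beta_j=D_{x_j}.
$$

Operators at different sites commute.

Korff's operator [K2, (4.2), (4.4)] is the twisted trace of a product of semi-infinite matrices:

$$
Q=Q^+(v)=\sum_{\alpha\in\mathbb Z_{\ge0}^n}z^{\alpha_n}
(L_n)_{\alpha_n\alpha_{n-1}}\cdots(L_2)_{\alpha_2\alpha_1}(L_1)_{\alpha_1\alpha_n},
\qquad
(L_j)_{m'm}=\frac{(-v\beta_j^*)^m\beta_j^{m'}}{(t)_m}.
$$

Set $v_j=v$ for $1\le j<n$, and $v_n=v_0=zv$. At each site the creation operators already stand to the left of the annihilation operators, so the definition reads

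$$
Q=\sum_{\alpha\in\mathbb Z_{\ge0}^n}\ \prod_{j=1}^n\frac{(-v_j\beta_{j+1}^*)^{\alpha_j}}{(t)_{\alpha_j}}\ \prod_{j=1}^n\beta_j^{\alpha_j}. \tag{1}
$$

As in [K2], $v$ is a formal variable. The series $Q\in(\operatorname{End}V)[[v]]$ has constant term $1$, so it is invertible. Define

$$
\tilde\beta_j=Q\beta_jQ^{-1},\qquad \tilde\beta_j^*=Q\beta_j^*Q^{-1}.
$$

**Theorem 1 (Korff).** *For every $j$,*

$$
\tilde\beta_j-\beta_j=v_{j-1}\,(1-\beta_j^*\tilde\beta_j)\,\tilde\beta_{j-1}, \tag{2}
$$

$$
\tilde\beta_j^*-\beta_j^*=v_j\,\beta_{j+1}^*\,(\beta_j^*\tilde\beta_j-1). \tag{3}
$$

*These relations determine the series $\tilde\beta_j$ and $\tilde\beta_j^*$ recursively in powers of $v$.*

For the periodic chain, $z=1$, every $v_j$ equals $v$ and this is the statement printed in [K2]. For general $z$ we have made explicit the factor $z$ carried by the bond from site $n$ to site $1$.

## 3. The proof

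**A scalar identity.** Comparing coefficients shows that Euler's series $e(u)=\sum_{m\ge0}u^m/(t)_m$ satisfies

$$
e(tu)=(1-u)\,e(u). \tag{4}
$$

Hence, for $a$ and $b$ independent of $x$,

$$
D_x\big[e(ax)e(bx)\big]=\frac{1-(1-ax)(1-bx)}{x}\,e(ax)e(bx)=(a+b-abx)\,e(ax)e(bx). \tag{5}
$$

**Apply $Q$ to a coherent state.** Take new commuting variables $y_1,\dots,y_n$ and work in $V[[v,y_1,\dots,y_n]]$. Operators in $(\operatorname{End}V)[[v]]$ act on each coefficient of a series in $y$, so they commute with $y_j$ and $D_{y_j}$. Let

$$
E=\prod_{j=1}^n e(x_jy_j).
$$

By (5) with $b=0$, we have $\beta_jE=y_jE$ and $\beta_j^*E=D_{y_j}E$. When (1) acts on $E$, each $\beta_j$ therefore becomes $y_j$ and each $\beta_j^*$ becomes $x_j$. The sum factorises:

$$
K:=QE=\prod_{j=1}^n e(x_jy_j)\,e(-v_jx_{j+1}y_j). \tag{6}
$$

Since $\tilde\beta_jK=Q\beta_jE$ and $\tilde\beta_j^*K=Q\beta_j^*E$, the four operators of the theorem act on $K$ by

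$$
\beta_jK=D_{x_j}K,\qquad \beta_j^*K=x_jK,\qquad
\tilde\beta_jK=y_jK,\qquad \tilde\beta_j^*K=D_{y_j}K. \tag{$*$}
$$

**Read off the relations.** Each $x_j$ and each $y_j$ occurs in exactly two of the $2n$ factors of (6). Apply (5) in the variable $x_j$ with $(a,b)=(y_j,\,-v_{j-1}y_{j-1})$, and in the variable $y_j$ with $(a,b)=(x_j,\,-v_jx_{j+1})$. This gives

$$
(y_j-D_{x_j})K=v_{j-1}\,(1-x_jy_j)\,y_{j-1}\,K, \tag{7}
$$

$$
(D_{y_j}-x_j)K=v_j\,x_{j+1}\,(x_jy_j-1)\,K. \tag{8}
$$

By $(*)$, these are (2) and (3) applied to $K$, because in each product in (2) and (3) the operators with a tilde act first.

An operator $X\in(\operatorname{End}V)[[v]]$ with $XK=0$ is zero. Indeed, the coefficient of $y^\alpha$ in $E$ is a nonzero multiple of $x^\alpha$. So $XQE=0$ says that $XQ$ kills every monomial, and $Q$ is invertible. This proves (2) and (3).

Finally, the right sides of (2) and (3) carry a factor $v$. The constant terms of $\tilde\beta_j$ and $\tilde\beta_j^*$ are therefore $\beta_j$ and $\beta_j^*$, and each later coefficient is expressed through earlier ones. ∎

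## 4. Consequences

The proof of Theorem 1 is complete. This section records what else follows from it.

### 4.1 Independence of the representation

Let $A_t$ be the $\Bbbk$-algebra generated by symbols $\beta_j,\beta_j^*$, where generators at different sites commute and

$$
\beta_j\beta_j^*-t\,\beta_j^*\beta_j=1-t. \tag{9}
$$

The operators of Section 2 satisfy (9), as one checks on monomials. So do the generators of Korff's $q$-boson algebra $\mathcal H_n(q)$. Formula (1) defines an invertible element of $A_t[[v]]$.

**Corollary 2.** *Relations (2) and (3) hold in $A_t[[v]]$. Hence they hold in every representation of the $q$-boson algebra, including the completed Fock space of [K2].*

*Proof.* It suffices to show that $A_t$ acts faithfully on $V$. By (9), every element of $A_t$ is a finite sum $X=\sum c_{\mu\nu}(\beta^*)^\mu\beta^\nu$, in multi-index notation. Then

$$
XE=\Big(\sum c_{\mu\nu}x^\mu y^\nu\Big)E.
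$$

The series $E$ is invertible. So if $X$ acts as zero, every $c_{\mu\nu}$ vanishes. ∎

### 4.2 The second Baxter operator

Korff's second operator [K2, (4.3), (4.4)] is the same twisted trace, with matrix entries $v^mt^{m(m+1)/2}\beta_j^{m'}(\beta_j^*)^m/(t)_m$. Thus

$$
Q^-=\sum_{\alpha\in\mathbb Z_{\ge0}^n}\ \prod_{j=1}^n\frac{t^{\alpha_j(\alpha_j+1)/2}(v_j\beta_j)^{\alpha_j}}{(t)_{\alpha_j}}\ \prod_{j=1}^n(\beta_{j+1}^*)^{\alpha_j}. \tag{10}
$$

It has constant term $1$, so it is invertible in $A_t[[v]]$. Put

$$
\hat\beta_j=Q^-\beta_j(Q^-)^{-1},\qquad \hat\beta_j^*=Q^-\beta_j^*(Q^-)^{-1}.
$$

**Corollary 3.** *In $A_t[[v]]$,*

$$
\hat\beta_j^*-\beta_j^*=v_j\,(1-\beta_j\hat\beta_j^*)\,\hat\beta_{j+1}^*,
\qquad
\hat\beta_j-\beta_j=v_{j-1}\,\beta_{j-1}\,(\beta_j\hat\beta_j^*-1). \tag{11}
$$

*If $\Bbbk=\mathbb C$ and $0<|t|<1$, then (10) converges on $V$ for every $v\in\mathbb C$. For all $v$ outside a countable set, $Q^-(v)$ is invertible on $V$ and (11) holds.*

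*Proof.* Multiplying (9) by $-t^{-1}$ gives $\beta_j^*\beta_j-t^{-1}\beta_j\beta_j^*=1-t^{-1}$. Hence there is an algebra homomorphism

$$
\phi:A_{1/t}\to A_t,\qquad \beta_j\mapsto\beta_{1-j}^*,\qquad \beta_j^*\mapsto\beta_{1-j}.
$$

We have $v_{-j}=v_j$ and

$$
\frac{(-1)^m}{(t^{-1})_m}=\frac{t^{m(m+1)/2}}{(t)_m}.
$$

After relabelling $\alpha_j$ as $\alpha_{-j}$, we see that $\phi$ sends the series (1), formed with parameter $1/t$, to (10). By Corollary 2, relations (2) and (3) hold in $A_{1/t}[[v]]$. Applying $\phi$ to them at the site $1-j$ gives (11).

Now let $\Bbbk=\mathbb C$ and $0<|t|<1$. Give $V$ the $\ell^1$ norm in the monomial basis. Then $\|\beta_j^*\|=1$ and $\|\beta_j\|\le2$. Also $|(t)_m|\ge\delta:=\prod_{i\ge1}(1-|t|^i)>0$. So (10) is dominated by

$$
\prod_{j=1}^n\Big(\delta^{-1}\sum_{m\ge0}|t|^{m(m+1)/2}(2|v_j|)^m\Big),
$$

which converges locally uniformly in $v$.

Each term of (10) preserves the finite-dimensional space $V_d$ of homogeneous polynomials of degree $d$. The function $\det Q^-(v)|_{V_d}$ is entire and equals $1$ at $v=0$, so its zeros are discrete. Outside the countable union of these zero sets, $Q^-(v)$ is invertible on $V=\bigoplus_dV_d$.

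Restricted to $V_d$, both sides of each relation in (11) are meromorphic matrix functions of $v$, regular at $0$. Their Taylor series at $0$ agree by the formal identity, so the functions agree. ∎

### 4.3 Zullo's kernel

For $|t|<1$ and $|u|<1$, iterating (4) gives $e(u)=1/(u;t)_\infty$, where $(u;t)_\infty=\prod_{i\ge0}(1-t^iu)$. Put $z=1$, $v=\mu^{-2}$, $x_{-k}=r_k$ and $y_{-k}=1/\tilde r_{k-1}$. Then (6) becomes

$$
Q^+E=\prod_{k=1}^n\frac{1}{(r_k/\tilde r_{k-1};t)_\infty\,\big(-r_k/(\mu^2\tilde r_k);t\big)_\infty}.
$$

This is the kernel of [Z, §§3.2–3.3], up to a factor independent of the $r_k$. So Zullo's function is the coherent-state kernel of $Q^+$. This identifies the kernels only. We make no claim about the Jackson integral operator built from it in [Z].
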